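\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[On the class of the Hilbert scheme]
{On the class of the Hilbert scheme of points on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert scheme, Grothendieck ring of varieties}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $0$ and $S$ a smooth quasiprojective
surface over $k$, with Hilbert schemes of points $S^{[n]}$ and symmetric powers
$S^{(n)}$. This note gives a short proof of the following formula of G\"ottsche
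\cite{Go} in the Grothendieck ring of varieties $K_0(V_k)$.

\begin{thm}\label{main}
$$[S^{[n]}]=\sum_{\alpha\in P(n)}[S^{(\alpha)}\times\A^{n-|\alpha|}].$$
\end{thm}

The sum runs over the partitions $\alpha=(1^{a_1},2^{a_2},\ldots)$ of
$n=\sum ia_i$, and we put $|\alpha|=\sum a_i$ and
$S^{(\alpha)}=\prod S^{(a_i)}$. In \cite{Go} the field is algebraically closed;
other ground fields are treated in \cite[\S5]{L-L}.

The earlier proofs have a local and a global half. The local half computes the
class of the punctual Hilbert scheme. This goes back to the cell decomposition
of Ellingsrud and Str\o mme \cite{E-S}, whose cells are parametrized explicitly
in \cite{C-V} and \cite{L-L}. One can also pass repeatedly from an ideal $I$ to
$(I:t)$, where $t$ is a local coordinate. Over finite residue fields this method
originates with Lustig \cite{Lu} and was developed by Lynch \cite{Ly}. Huang,
Jiang and Oblomkov \cite{H-J-O} give it a geometric form for the punctual
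Hilbert scheme of the plane.

The global half puts the punctual Hilbert schemes together. In \cite{Go} one
uses that they form a locally trivial bundle over $S$, takes symmetric powers of
these bundles, applies Totaro's lemma
$[(X\times\A^l)^{(m)}]=[X^{(m)}\times\A^{lm}]$, and matches the resulting strata
with strata of the $S^{(\alpha)}$. The power structure of Gusein-Zade, Luengo
and Melle-Hern\'andez \cite{G-L-M1}, \cite{G-L-M2} takes over the combinatorics,
but Totaro's lemma is still needed to arrive at Theorem \ref{main}.

Our observation is that the recursion $I\mapsto(I:t)$ proves the whole theorem,
if it is run along a curve instead of at a point. Let $Z$ be a finite subscheme
supported on a smooth curve $C=\{t=0\}$. The layers $t^{i-1}\OO_Z/t^i\OO_Z$
define divisors $D_1\ge D_2\ge\cdots$ on $C$. Their differences form a point of
some $C^{(\alpha)}$, and to rebuild $Z$ from this point takes $n-|\alpha|$ affine
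parameters. This is the formula with $C$ in place of $S$ on the right. Now every
point of $S^{(n)}$, closed or not, is a cycle on a smooth curve defined over its
residue field, and the theorem follows fibre by fibre. Thus none of the four
steps of the global half is needed, and the class of the punctual Hilbert scheme
is a by-product.

The lifting argument in Lemma \ref{fibre} is the one of \cite[Lemma 3.3]{Ly},
and the punctual case of that lemma is in \cite{H-J-O}. The varieties
$C^{(\alpha)}$ appear as torus fixed loci, for the total space of a line bundle
on $C$, in the work of Grojnowski \cite{Gr} and Nakajima
\cite[Chapters 7 and 9]{N}. What seems to be new is the use of a curve depending
on the point of $S^{(n)}$ in place of the global half. No result of the papers
just mentioned is assumed below.

\section{Piecewise isomorphisms}

Schemes are separated and of finite type over a field, and the class of a scheme
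is that of its reduction. For schemes $X,Y$ over a scheme $B$ we write
$X\approx Y$ \emph{over} $B$ if there are finite partitions of $X$ and $Y$ into
reduced locally closed subschemes $X_j$ and $Y_j$ with $X_j\simeq Y_j$ over $B$.
This is an equivalence relation, it is preserved by base change, and it implies
$[X]=[Y]$. The following criterion is familiar from motivic integration (compare
\cite{Se}).

\begin{lem}\label{spread}
If $X_b\approx Y_b$ over the residue field of $b$ for every point $b\in B$,
closed or not, then $X\approx Y$ over $B$.
\end{lem}

\begin{proof}
By noetherian induction it suffices to prove this over some nonempty open subset
of $B$. So let $B$ be integral with generic point $\eta$. The pieces of $X_\eta$
and $Y_\eta$ are the generic fibres of reduced locally closed subschemes
$X_j\subset X$ and $Y_j\subset Y$. The points of $X$ which do not lie in exactly
one $X_j$ form a constructible set disjoint from $X_\eta$. By Chevalley's theorem
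this set becomes empty after shrinking $B$, and likewise for $Y$. After shrinking
$B$ again, the isomorphisms $(X_j)_\eta\simeq(Y_j)_\eta$ extend to isomorphisms
$X_j\simeq Y_j$.
\end{proof}

\section{The stratification along a smooth curve}

Both sides of Theorem \ref{main} map to $S^{(n)}$. On the left we have the
Hilbert--Chow morphism $\omega:S^{[n]}\to S^{(n)}$, and on the right
$$g:\coprod_{\alpha\in P(n)}S^{(\alpha)}\times\A^{n-|\alpha|}\to S^{(n)},\qquad
((\xi_1,\xi_2,\ldots),v)\mapsto\sum_i i\,\xi_i .$$
We will prove the theorem in the following form, which also contains its
stratified version in \cite{Go}.

\begin{prop}\label{rel}
$S^{[n]}\approx\coprod_{\alpha\in P(n)}S^{(\alpha)}\times\A^{n-|\alpha|}$ over
$S^{(n)}$.
\end{prop}

\begin{nota}\label{setup}
Let $K$ be a field of characteristic $0$, let $U=\Spec A$ be a smooth affine
surface over $K$, and let $t\in A$ be such that $C=\Spec\bar A$ is a smooth
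curve, where $\bar A=A/tA$. For a $K$-algebra $R$, a subscript $R$ means
$\otimes_KR$. The element $t$ is a nonzerodivisor in $A$, hence in $A_R$. The
image in $\bar A_R$ of an ideal $I\subset A_R$ is denoted by $\bar I$, and
$(I:t)=\{f\in A_R\mid tf\in I\}$. We identify subschemes with their ideals.
\end{nota}

\begin{rem}\label{div}
We use the standard facts on divisors on a smooth curve
(\cite[9.3]{B-L-R}, \cite[1.1--1.3]{K-M}). We have $C^{(d)}=C^{[d]}$, so
$C^{(d)}(R)$ is the set of ideals of $\bar A_R$ whose quotient is locally free of
rank $d$ over $R$. These ideals are invertible, and the degrees $d$ add under
products. If $N\subset N'$ are two of them, of degrees $d$ and $d'$, then
$N=N'E$ for a unique $E\in C^{(d-d')}(R)$.
\end{rem}

For $\alpha\in P(n)$ put $d_i=a_i+a_{i+1}+\cdots$, so that $d_1=|\alpha|$ and
$\sum d_i=n$. Let $H_\alpha(R)$ be the set of ideals $I\subset A_R$ such that
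$M=A_R/I$ is killed by a power of $t$ and $t^{i-1}M/t^iM$ is locally free of rank
$d_i$ over $R$ for all $i\ge1$. Equivalently, $I\in U^{[n]}(R)$ and the cokernel
of $t^i:M\to M$ is locally free of rank $d_1+\cdots+d_i$ for $1\le i\le n$. These
are conditions on the minors of the maps $t^i$, so they define a locally closed
subscheme $H_\alpha\subset U^{[n]}$. Its points are the subschemes $Z$ for which
$t$ is nilpotent of Jordan type $\alpha$ on $\OO_Z$. Hence the $H_\alpha$
partition the locus of subschemes with support in $C$.

Let $\alpha'=(1^{a_2},2^{a_3},\ldots)\in P(n-d_1)$ be the partition belonging to
$d_2,d_3,\ldots$. For any ideal $I\subset A_R$ we have $tM\simeq A_R/(I:t)$ and
$M/tM=\bar A_R/\bar I$. Therefore
\begin{equation}\label{rec}
I\in H_\alpha(R)\iff (I:t)\in H_{\alpha'}(R)\ \text{ and }\
\bar I\in C^{(d_1)}(R).
\end{equation}
In this case put $J=(I:t)$. As $\bar I\subset\bar J$ and $d_1-d_2=a_1$, we have
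$\bar I=\bar JE$ for a unique $E\in C^{(a_1)}(R)$. Since $M/tM$ is flat over $R$,
the formation of $tM$ commutes with base change, and so does that of $J$ and $E$.
We obtain a morphism
$$\pi:H_\alpha\to C^{(a_1)}\times H_{\alpha'},\qquad I\mapsto(E,J).$$

\section{Proof of the main result}

\begin{lem}\label{fibre}
The fibre of $\pi$ over any point is an affine space of dimension $d_2$ over the
residue field of that point.
\end{lem}

\begin{proof}
Extending $K$, we may assume that the point is a $K$-point $(E,J)$. Put
$N=\bar JE$ and consider the exact sequence of $\bar A$-modules
$$0\longrightarrow T\longrightarrow J/tJ\stackrel{p}{\longrightarrow}\bar J
\longrightarrow0,\qquad T=(J\cap tA)/tJ.$$
By \eqref{rec}, the $K$-points of the fibre are the ideals $I$ with $(I:t)=J$ and
$\bar I=N$. They all satisfy $tJ\subset I\subset J$. For an ideal between $tJ$
and $J$, the first condition says that $I\cap tA=tJ$, i.e.\ that $p$ is injective
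on $I/tJ$. The second says that $p(I/tJ)=N$. So these ideals correspond
bijectively, by $I/tJ=s(N)$, to the $\bar A$-linear maps $s:N\to J/tJ$ lifting
the inclusion $N\subset\bar J$. As $N$ is invertible, hence projective, a lift
$s_0$ exists. The set of all lifts is $s_0+W$, where $W=\Hom_{\bar A}(N,T)$.

The same argument, applied to $J_R$ and $N_R$, identifies the $R$-points of the
fibre with $s_0+W_R$, naturally in $R$. It remains to find $\dim_KW$. Division by
$t$ identifies $T$ with $(J:t)/J$, the kernel of $t$ on the finite dimensional
space $A/J$. The cokernel $\bar A/\bar J$ has dimension $d_2$, so $\dim_KT=d_2$.
Since $N$ is free of rank one at each of the finitely many points of the support
of $T$, we get $\dim_KW=d_2$.
\end{proof}

\begin{lem}\label{curve}
$H_\alpha\approx C^{(\alpha)}\times\A^{n-|\alpha|}$ over $U^{(n)}$, with respect
to the maps $\omega$ and $g$.
\end{lem}

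\begin{proof}
Iterating $\pi$ gives a morphism $\rho:H_\alpha\to C^{(\alpha)}$; for $n=0$ both
sides are a point. By Lemmas \ref{fibre} and \ref{spread} we have
$H_\alpha\approx C^{(a_1)}\times H_{\alpha'}\times\A^{d_2}$ over
$C^{(a_1)}\times H_{\alpha'}$. Induction on $n$ gives
$$H_\alpha\approx C^{(\alpha)}\times\A^{d_2+d_3+\cdots}
=C^{(\alpha)}\times\A^{n-|\alpha|}\quad\text{over }C^{(\alpha)}.$$
As the pieces are reduced, the compatibility with $\omega$ and $g$ can be checked
on geometric points $Z$. If $\rho(Z)=(\xi_1,\xi_2,\ldots)$, then by construction
$t^{i-1}\OO_Z/t^i\OO_Z$ is isomorphic to the structure sheaf of the divisor
$\xi_i+\xi_{i+1}+\cdots$. Adding the lengths at each point, we get
$\omega(Z)=\sum_i i\,\xi_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rel} and Theorem \ref{main}]
By Lemma \ref{spread} it suffices to compare the fibres of $\omega$ and $g$ over
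a point of $S^{(n)}$. Let $K$ be its residue field. Hilbert schemes and symmetric
powers commute with field extension, so we may replace $S$ by $S_K$ and the point
by a $K$-point $\xi$ of $S_K^{(n)}$. Over an algebraic closure of $K$ the cycle
$\xi$ is a sum of $n$ points. Their images in $S_K$ form a finite set $\Sigma$ of
closed points.

As $S_K$ is quasiprojective, $\Sigma$ has an affine open neighbourhood
$U=\Spec A$. By the Chinese remainder theorem there is a $t\in A$ with
$t\in\mm_x\smallsetminus\mm_x^2$ for all $x\in\Sigma$. At these points
$C=\{t=0\}$ is regular of dimension one, hence smooth, because $K$ is perfect.
After shrinking $U$ around $\Sigma$ we are in the situation of Notation
\ref{setup}.

The subschemes in $\omega^{-1}(\xi)$ have support in $C$, so the $H_\alpha$
partition this fibre. The cycles $\xi_i$ occurring in $g^{-1}(\xi)$ also have
support in $C$, so the $C^{(\alpha)}\times\A^{n-|\alpha|}$ partition that fibre.
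(Here $U^{(\alpha)}$ is open in $S_K^{(\alpha)}$, and $C^{(\alpha)}$ is a closed
subscheme of $U^{(\alpha)}$ because taking invariants of a finite group is exact
in characteristic $0$.) Restricting Lemma \ref{curve} to $\xi$ and taking the
union over $\alpha$, we get $\omega^{-1}(\xi)\approx g^{-1}(\xi)$ over $K$. This
proves the proposition, and the theorem follows by taking classes.
\end{proof}

\begin{exmp}
\begin{enumerate}
\item Let $\xi=nx$ with $x\in S(k)$. For each $\alpha$ the only solution of
$\sum i\,\xi_i=\xi$ in $S^{(\alpha)}$ is $\xi_i=a_ix$. So the punctual Hilbert
scheme has class $\sum_\alpha[\A^{n-|\alpha|}]$, in agreement with \cite{E-S}.
\item Let $\xi$ be the generic cycle of the form $2x+2y$ on a geometrically
irreducible $S$. Then $x$ and $y$ are conjugate points over a quadratic extension
$L$ of $K$, and the reduced fibre of $\omega$ is the Weil restriction of
$\PP^1_L$ to $K$. The partitions $(1^4)$, $(1^2,2)$ and $(2^2)$ cut it into
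$\Spec K$, $\A^1_L$ and $\A^2_K$. In the earlier proofs the last piece is a
quotient by the exchange of $x$ and $y$, which Totaro's lemma untwists. Here $x$
and $y$ are never separated, and $\A^2_K$ arises directly from a $K$-vector
space.
\end{enumerate}
\end{exmp}

\end{document}
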